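\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ml}{M_{\mathrm{lac}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}

\title[Weights for spherical maximal operators]{A single-scale characterization of the weights for spherical maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, up to the endpoint exponent, the weighted Lebesgue spaces on which the lacunary and the full spherical maximal operators are bounded in $\R^n$, $n\ge3$. Given any weight $w$ and any $p_0\ge1$, either operator is bounded on $L^p(w)$ for all $p>p_0$ if and only if, for all $p>p_0$, its restrictions to single dyadic ranges of radii are uniformly bounded on $L^p(w)$. For the lacunary operator $\Ml$ this is equivalent to a factorization of $w$ at each scale.

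Earlier general conditions force some power $w^s$, $s>1$, to be an admissible weight, and this is not necessary. We avoid that loss by showing that spheres of different sizes cannot concentrate on the same part of a set of small density. The error in this statement is controlled by a sum over a sparse family of cubes.

As consequences, $\Ml$ is bounded on $L^p(w)$ for every $p>1$ whenever $\Ml w\le Cw$, and it satisfies an inequality of Fefferman--Stein type in which no power of the weight appears inside the spherical averages.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Muckenhoupt~\cite{Mu}, the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$, $1<p<\infty$, exactly when $w\in A_p$. The $A_p$ condition concerns one scale at a time: it says that the averaging operators
\[
f\mapsto \av fQ\chi_Q,\qquad \av fQ=\frac1{|Q|}\int_Q f\,dx,
\]
are bounded on $L^p(w)$ uniformly over all cubes $Q$. Here a weight is a locally integrable function that is positive almost everywhere.

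It is a long-standing problem to find the corresponding description when cubes are replaced by spheres. Let $\sigma_t$ be the normalized surface measure on the sphere of radius $t$ centered at the origin, and let $S_tf=f*\sigma_t$. Given a set of radii $E\subset(0,\infty)$, define
\[
M_Ef(x)=\sup_{t\in E}S_t|f|(x),\qquad E_k=E\cap[2^k,2^{k+1}),\quad k\in\Z.
\]
We always take $E$ to be countable. Nothing is lost, since for continuous $f$ the supremum is unchanged when $E$ is replaced by a dense subset. If $E$ is dense in $(0,\infty)$ we get the full spherical maximal operator, which is bounded on $L^p(\R^n)$ for $p>n/(n-1)$ by the theorems of Stein~\cite{St} and Bourgain~\cite{Bo}. If $E=\{2^k:k\in\Z\}$ we get the lacunary operator $\Ml$, which is bounded for all $p>1$; see C.~P.~Calder\'on~\cite{Ca}.

The weights for these operators were studied by Duoandikoetxea and Vega~\cite{DV}. They gave sufficient conditions, and proved that $\Ml$ is bounded on $L^p(|x|^a)$, $1<p<\infty$, if and only if
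\begin{equation}\label{eq:power}
1-n\le a<(n-1)(p-1).
\end{equation}
Further sufficient conditions are in \cite{CGG,DS}. Lacey~\cite{La} obtained new classes of weights from sparse bounds, and Beltran, Roos and Seeger~\cite{BRS} developed a general method for passing from single-scale estimates to sparse bounds. For a recent account of the subject and its open problems, see Roos and Seeger~\cite{RS}.

To our knowledge, all the general sufficient conditions come from one of two arguments. The first, which goes back to the method of Duoandikoetxea and Rubio de Francia~\cite{DR}, is to interpolate with change of measure against the decay of $\widehat{\sigma_t}$. The second is sparse domination, which leads to Muckenhoupt and reverse H\"older conditions. Either argument yields only weights $w$ for which $w^s$ is again admissible for some $s>1$. For $M$ this is harmless. For spherical operators it is not: by \eqref{eq:power}, the weight $|x|^{1-n}$ is admissible for $\Ml$ for every $p>1$, and no higher power of it is admissible for any $p$. So these conditions cannot characterize the weights, even if we allow an arbitrary loss in $p$.

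\subsection*{The characterization}
We show that Muckenhoupt's principle does hold for spheres, with no loss in the weight and an arbitrarily small loss in the exponent.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and suppose that $E_k\neq\emptyset$ for every $k\in\Z$. Let $w$ be a weight and $1\le q<\infty$. If
\begin{equation}\label{eq:single}
\sup_{k\in\Z}\|M_{E_k}\|_{L^q(w)\to L^q(w)}<\infty,
\end{equation}
then $M_E$ is bounded on $L^p(w)$ for every $p>q$. Consequently, for $1\le p_0<\infty$ the following are equivalent:
\begin{enumerate}
\item[(a)] $M_E$ is bounded on $L^p(w)$ for every $p>p_0$;
\item[(b)] condition \eqref{eq:single} holds for every $q>p_0$;
\item[(c)] for every $q>p_0$ there is a constant $C$ such that, for all $k\in\Z$, all measurable sets $F$ and all $\lambda>0$,
\[
w(\{M_{E_k}\chi_F>\lambda\})\le C\lambda^{-q}w(F).
\]
\end{enumerate}
\end{theorem}

The theorem applies to both the lacunary and the full operator. By interpolation with $L^\infty$, the exponents $p$ for which $M_E$ is bounded on $L^p(w)$ form a half-line, possibly empty. Theorem~\ref{thm:main} identifies the left endpoint of this half-line for every weight.

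\begin{remark}
Two questions are left open. First, we do not decide whether the endpoint belongs to the half-line. Condition \eqref{eq:single} does not decide it, because the theorem is false with $p=q$. Indeed, let $q>1$. By \eqref{eq:power} and duality, the averages $S_{2^k}$ are uniformly bounded on $L^q(|x|^{(n-1)(q-1)})$, and by \eqref{eq:power} again, $\Ml$ is unbounded on this space. Second, our proof fails in the plane because of tangent circles (see Remark~\ref{rem:plane}), and we do not know whether the theorem holds when $n=2$.
\end{remark}

\subsection*{The lacunary operator}
For $\Ml$ the single-scale operators are linear and self-adjoint, and the characterization can be given in pointwise terms.

\begin{theorem}\label{thm:lac}
Let $n\ge3$, let $w$ be a weight and let $1\le p_0<\infty$. Then $\Ml$ is bounded on $L^p(w)$ for every $p>p_0$ if and only if the following holds for every $q>p_0$. There is a constant $C$ such that for each $k\in\Z$ there are measurable functions $a_k,b_k$, positive and finite almost everywhere, with
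\begin{equation}\label{eq:factor}
w=a_kb_k^{1-q},\qquad S_{2^k}a_k\le Ca_k,\qquad S_{2^k}b_k\le Cb_k\quad\text{a.e.}
\end{equation}
\end{theorem}

We also get analogs of two basic properties of $A_p$ weights.

\begin{corollary}\label{cor:A1}
Let $n\ge3$ and let $w$ be a weight.
\begin{enumerate}
\item[(a)] If $\Ml w\le Cw$ a.e., then $\Ml$ is bounded on $L^p(w)$ for all $p>1$.
\item[(b)] If $1<q<\infty$ and $\Ml$ is bounded on $L^q(w)$, then it is bounded on $L^p(w^{1-q'})$ for all $p>q'$.
\end{enumerate}
\end{corollary}

Under the hypothesis of part (a), interpolation with change of measure gives the conclusion for $w^s$ with $s<1$. The case $s=1$ is not a formal consequence. In Section~\ref{sec:example} we show that part (a) applies to
\begin{equation}\label{eq:example}
w(x)=|x|^{1-n}\dist\big(|x|,\{2^k:k\in\Z\}\big)^{-\gamma},\qquad 0<\gamma<1,
\end{equation}
and that no power $w^s$, $s>1$, is admissible for any $p$.

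\subsection*{Two-weight inequalities}
The results above follow from a two-weight theorem, in which the set of radii is arbitrary.

\begin{theorem}\label{thm:two}
Let $n\ge3$, $1\le q<\infty$ and $w\in A_q$. Let $u,v$ be locally integrable functions with $0\le u\le w\le v$ a.e. Suppose that for all $k\in\Z$, all measurable sets $F$ and all $\lambda>0$,
\begin{equation}\label{eq:H}
u(\{M_{E_k}\chi_F>\lambda\})\le C_0\lambda^{-q}v(F).
\end{equation}
Then for all measurable $F$ and $0<\lambda<1$,
\begin{equation}\label{eq:rw}
u(\{M_E\chi_F>\lambda\})\le C\lambda^{-q}\log(e/\lambda)\,v(F),
\end{equation}
and for every $p>q$,
\begin{equation}\label{eq:strong}
\|M_Ef\|_{L^p(u)}\le C_p\|f\|_{L^p(v)}.
\end{equation}
The constants depend only on $n$, $q$, $[w]_{A_q}$ and $C_0$, and in \eqref{eq:strong} on $p$.
\end{theorem}

One consequence is a spherical version of the inequality of C.~Fefferman and Stein~\cite{FS}. In the versions given by interpolation with change of measure, the spherical averages act on $u^s$ with $s>1$. Here they act on $u$ itself.

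\begin{corollary}\label{cor:FS}
Let $n\ge3$ and $1<p,s<\infty$. For all measurable $u\ge0$ and $f$,
\[
\int_{\R^n}(\Ml f)^p\,u\,dx\le C_{n,p,s}\int_{\R^n}|f|^p\big(\Ml u+(Mu^s)^{1/s}\big)\,dx.
\]
\end{corollary}

To prove \eqref{eq:rw} we divide the spheres that meet $F$ in proportion greater than $\lambda$ into two classes. Near a sphere of the first class, $F$ has density at least about $\lambda^5$. For these we adapt the Calder\'on--Zygmund argument of Christ and Stein~\cite{CS}. The $A_\infty$ property of $w$ turns the decay of $\widehat{\sigma_t}$ into a weighted estimate, and only about $\log(e/\lambda)$ scales interact.

The second class is the main difficulty. Here $F$ may be as thin as a small neighborhood of a single sphere, and the weight may cancel all the decay. We use instead that a superposition of large spheres cannot be much bigger than its local mean on a substantial part of a small sphere. It follows that, up to an error, each point of $F$ is used at only one scale. The regularity of convolutions of spherical measures, on which this rests, has been used in unweighted endpoint problems by Christ~\cite{Ch} and by Seeger, Tao and Wright~\cite{STW}. The error is a sum over a sparse family of cubes. We estimate it by passing to disjoint subsets of the cubes and a weighted maximal operator, as in Cruz-Uribe, Martell and P\'erez~\cite{CMP}.

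\subsection*{Organization}
Section~\ref{sec:prelim} recalls the standard facts we use. Section~\ref{sec:spheres} contains two estimates for spherical averages, and Section~\ref{sec:sparse} contains the sparse estimate. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and the other results stated above are deduced from it in Section~\ref{sec:one}. The weight \eqref{eq:example} is treated in Section~\ref{sec:example}.

\section{Preliminary results}\label{sec:prelim}

Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the side length of $Q$, and $aQ$ for the concentric cube of side length $a\ell(Q)$. For $\rho\ge0$ we write $\rho(F)=\int_F\rho\,dx$. The operator $M$ is taken over all cubes containing the point. All functions and sets may be assumed to be Borel. Since $E$ is countable, changing $f$ on a null set changes $M_Ef$ only on a null set.

The first lemma collects standard properties of Muckenhoupt weights; see~\cite[Chapter~7]{Gr}. The last assertion holds because $w\,dx$ is doubling.

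\begin{lemma}\label{lem:Aq}
Let $w\in A_q$, $1\le q<\infty$. There are constants $C,\delta>0$, depending only on $n$, $q$ and $[w]_{A_q}$, with the following properties. If $Q$ is a cube and $Z\subset Q$, then
\begin{equation}\label{eq:Ainfty}
\frac1C\Big(\frac{|Z|}{|Q|}\Big)^q\le\frac{w(Z)}{w(Q)}\le C\Big(\frac{|Z|}{|Q|}\Big)^\delta.
\end{equation}
For all measurable $F$ and all $r>0$,
\begin{equation}\label{eq:Mweak}
w(\{M\chi_F>r\})\le Cr^{-q}w(F).
\end{equation}
For $0\le\rho\in L^1$, the function $N_w\rho(x)=\sup_{Q\ni x}\rho(Q)/w(Q)$ satisfies
\begin{equation}\label{eq:Nweak}
w(\{N_w\rho>r\})\le Cr^{-1}\|\rho\|_1.
\end{equation}
\end{lemma}

The next fact is part of the three lattice theorem; see Lerner and Nazarov~\cite[Theorem~3.1]{LN}.

\begin{lemma}\label{lem:three}
The cubes $3Q$, with $Q$ dyadic, can be divided into $3^n$ families such that any two cubes in one family are disjoint or nested.
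\end{lemma}

Finally, we use the restricted form of the Marcinkiewicz interpolation theorem, due to Stein and Weiss; see~\cite[Section~1.4]{Gr}.

\begin{lemma}\label{lem:interp}
Let $1\le p_1<p<p_2<\infty$. Suppose that for $i=1,2$, all measurable $F$ and all $\lambda>0$,
\[
u(\{M_E\chi_F>\lambda\})\le B\lambda^{-p_i}v(F).
\]
Then $M_E:L^p(v)\to L^p(u)$, with norm bounded in terms of $B$ and the exponents.
\end{lemma}

Since $M_E\chi_F\le1$, the hypothesis for $p_1$ implies the one for $p_2$.

\section{Two estimates for spherical averages}\label{sec:spheres}

From now on $n\ge3$. If $\omega,\omega'$ are independent and uniformly distributed on the unit sphere, then $c=\omega\cdot\omega'$ has density $c_n(1-c^2)^{(n-3)/2}$ on $(-1,1)$. Since $|s\omega+t\omega'|^2=s^2+t^2+2stc$, the variable $r=|s\omega+t\omega'|$ has density
\begin{equation}\label{eq:radial}
c_n(1-c^2)^{\frac{n-3}2}\,\frac r{st},\qquad c=\frac{r^2-s^2-t^2}{2st},\qquad |t-s|<r<t+s.
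\end{equation}
Hence $\sigma_s*\sigma_t$ is absolutely continuous, and its density at a point $z$ with $|z|=r$ in this range is
\begin{equation}\label{eq:density}
c_n'(1-c^2)^{\frac{n-3}2}\,\frac1{st\,r^{n-2}}.
\end{equation}

\begin{lemma}\label{lem:two-scales}
Let $h\ge0$ and $x\in\R^n$. If $0<s\le t/2$, then
\begin{equation}\label{eq:cross}
S_s(S_th)(x)\le\frac{C_n}{s^n}\int_{B(x,2s)}S_th\,dy.
\end{equation}
For every $t>0$,
\begin{equation}\label{eq:square}
\frac1{t^n}\int_{B(x,t)}h\,dy\le C_nS_t(S_th)(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $s\le t/2$. The density \eqref{eq:density} is supported where $\big||z|-t\big|<s$. There $|z|\ge t/2$, so the density is at most $Cs^{-1}t^{1-n}$. For such $z$, the ball $B(z,2s)$ contains the ball of radius $s$ about $tz/|z|$. Therefore
\[
s^{-n}\big(\chi_{B(0,2s)}*\sigma_t\big)(z)=s^{-n}\sigma_t(B(z,2s))\ge C^{-1}s^{-1}t^{1-n}.
\]
Thus $\sigma_s*\sigma_t\le Cs^{-n}\chi_{B(0,2s)}*\sigma_t$, and \eqref{eq:cross} follows from Tonelli's theorem.

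If $s=t$ and $0<r\le t$, then $1+c=r^2/(2t^2)$ and $1-c\ge1$. So \eqref{eq:density} is at least $C^{-1}t^{1-n}r^{-1}\ge C^{-1}t^{-n}$, which gives \eqref{eq:square}.
\end{proof}

\begin{remark}\label{rem:plane}
When $n=2$ the factor $(1-c^2)^{-1/2}$ in \eqref{eq:density} is unbounded, and \eqref{eq:cross} is false. A superposition of large circles, all tangent to one small circle, is much bigger than its local mean on the whole of the small circle.
\end{remark}

The second estimate is a standard consequence of the decay of $\widehat{\sigma_1}$. We include the short proof.

\begin{lemma}\label{lem:decay}
Let $j\le k$, and let $h\in L^2$ have mean zero on every dyadic cube of side length $2^j$. If $E$ is finite, then
\[
\Big\|\max_{t\in E_k}|S_th|\Big\|_2\le C_n2^{-(k-j)/4}\|h\|_2.
\]
\end{lemma}

\begin{proof}
By scaling we may take $k=0$. Let $f$ be a Schwartz function, with inhomogeneous Littlewood--Paley pieces $f_\nu$, $\nu\ge0$. We have
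\[
\sup_{1\le t\le2}|S_tf_\nu|^2\le\int_1^2\big(|S_tf_\nu|^2+2|S_tf_\nu|\,|\partial_tS_tf_\nu|\big)\,dt.
\]
Both $\widehat{\sigma_1}$ and its gradient are $O((1+|\xi|)^{-(n-1)/2})$. By Plancherel's theorem and the Cauchy--Schwarz inequality, the integral of the right-hand side over $\R^n$ is at most
\[
C2^{-\nu(n-2)}\|f_\nu\|_2^2\le C2^{-\nu}\|f_\nu\|_2^2.
\]
Summing over $\nu$ gives
\[
\Big\|\max_{t\in E_0}|S_tf|\Big\|_2\le C\|f\|_{H^{-1/4}},
\]
and this extends to $f\in L^2$ by density. The Poincar\'e inequality on each dyadic cube of side length $2^j$ gives $\|h\|_{H^{-1}}\le C2^j\|h\|_2$. Hence
\[
\|h\|_{H^{-1/4}}\le\|h\|_{H^{-1}}^{1/4}\|h\|_2^{3/4}\le C2^{j/4}\|h\|_2.\qedhere
\]
\end{proof}

\section{A sparse estimate}\label{sec:sparse}

The following lemma controls the error term for spheres near which $F$ has small density. It is important that $\rho$ enters only through its $L^1$ norm, and with a small coefficient.

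\begin{lemma}\label{lem:sparse}
Let $w\in A_q$, $1\le q<\infty$. Let $F$ be measurable, $0\le\rho\in L^1$, and $0<\beta<1\le L$. Let $\mathcal R$ be a finite family of cubes of the form $3Q$, with $Q$ dyadic, such that
\[
|F\cap R|\le\beta|R|\quad\text{and}\quad\rho(R)\le Lw(R)\qquad\text{for all }R\in\mathcal R.
\]
Put $U=\max_{R\in\mathcal R}\av\rho R\chi_R$, with $U=0$ if $\mathcal R$ is empty. Then
\[
\int_FU\,dx\le C\beta\,w(F)+C(\beta L)^{1/2}\|\rho\|_1,
\]
where $C$ depends only on $n$, $q$ and $[w]_{A_q}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three} we may assume that any two cubes in $\mathcal R$ are disjoint or nested. Define $\mathcal P\subset\mathcal R$ as follows. It contains the maximal cubes of $\mathcal R$. If $R\in\mathcal P$, it also contains the children of $R$, by which we mean the maximal cubes $R'\in\mathcal R$ such that $R'\subsetneq R$ and $\av\rho{R'}>2\av\rho R$.

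The children of $R$ have total measure at most $|R|/2$. Let $D_R$ be the part of $R$ that they do not cover. The sets $D_R$, $R\in\mathcal P$, are pairwise disjoint, and $w(R)\le Cw(D_R)$ by \eqref{eq:Ainfty}. The average of $\rho$ over any cube of $\mathcal R$ is at most twice its average over the smallest cube of $\mathcal P$ that contains it. So $U\le2\sum_{R\in\mathcal P}\av\rho R\chi_R$. If we put
\[
b_R=\frac{|F\cap R|}{|R|},\qquad s_R=\frac{\rho(R)}{w(R)},
\]
it follows that
\[
\int_FU\,dx\le2\sum_{R\in\mathcal P}b_Rs_R\,w(R)\le C\sum_{R\in\mathcal P}b_Rs_R\,w(D_R).
\]

Let $\theta=1/(2q)$. For $b,s\ge0$ we have
\[
bs\le b^{q+1}+b^{1/2}s^{1+\theta},
\]
as one sees by considering the cases $s\le b^q$ and $s>b^q$. On $D_R$ we have $b_R\le\min(M\chi_F,\beta)$ and $s_R\le\min(N_w\rho,L)$. Since the sets $D_R$ are disjoint, \eqref{eq:Mweak} and \eqref{eq:Nweak} give
\begin{align*}
\int_FU\,dx
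&\le C\int\min(M\chi_F,\beta)^{q+1}w\,dx+C\beta^{1/2}\int\min(N_w\rho,L)^{1+\theta}w\,dx\\
&\le C\,w(F)\int_0^\beta dr+C\beta^{1/2}\|\rho\|_1\int_0^Lr^{\theta-1}\,dr\\
&\le C\beta\,w(F)+C\beta^{1/2}L^\theta\|\rho\|_1.
\end{align*}
Since $\theta\le1/2$ and $L\ge1$, the lemma follows.
\end{proof}

\section{Two-weight inequalities: proof of Theorem~\ref{thm:two}}\label{sec:two}

It is enough to prove \eqref{eq:rw}. Indeed, \eqref{eq:rw} gives the hypothesis of Lemma~\ref{lem:interp} for all exponents greater than $q$, and then \eqref{eq:strong} follows. By monotone convergence we may assume that $E$ is finite and $F$ is bounded. Then $\{M_E\chi_F>\lambda\}$ is bounded, and so has finite $u$-measure. All constants below depend only on $n$, $q$, $[w]_{A_q}$ and $C_0$.

Fix $0<\lambda<1$, and let
\[
L=\frac{C_*}\lambda,\qquad\beta=L^{-5},
\]
where $C_*\ge1$ will be chosen in the proof of Proposition~\ref{prop:thin}. For $x\in\R^n$ and $k\in\Z$, let $Q_k(x)$ be the dyadic cube of side length $2^{k+2}$ that contains $x$, and let $R_k(x)=3Q_k(x)$. Then
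\begin{equation}\label{eq:geom}
B(x,2t)\subset R_k(x)\quad\text{and}\quad|R_k(x)|\le C_nt^n\qquad\text{for }t\in E_k.
\end{equation}
We call the pair $(x,k)$ \emph{thin} if $|F\cap R_k(x)|\le\beta|R_k(x)|$, and \emph{thick} otherwise. Define
\begin{align*}
G_{\mathrm{thin}}&=\{x:M_{E_k}\chi_F(x)>\lambda\text{ for some $k$ with $(x,k)$ thin}\},\\
G_{\mathrm{thick}}&=\{x:M_{E_k}\chi_F(x)>\lambda\text{ for some $k$ with $(x,k)$ thick}\}.
\end{align*}
The union of these sets is $\{M_E\chi_F>\lambda\}$. So \eqref{eq:rw} follows from the next two propositions.

\subsection*{Thin pairs}

\begin{proposition}\label{prop:thin}
If $C_*$ is chosen large enough, then
\[
u(G_{\mathrm{thin}})\le C\lambda^{-q}\log(e/\lambda)\,v(F).
\]
\end{proposition}

\begin{proof}
We treat even and odd $k$ separately; the two arguments are identical. Let $G$ be the set of points $x$ for which there are an even $k$ and a radius $t\in E_k$ such that $(x,k)$ is thin and $S_t\chi_F(x)>\lambda$. Let $t(x)$ be the least such radius, let $k(x)$ be the corresponding index, and put
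\[
G_k=\{x\in G:k(x)=k\},\qquad R(x)=R_{k(x)}(x).
\]
In this proof $k$ and $l$ range over the finitely many even indices for which $E_k$ is not empty. Define
\[
\rho_k=\sum_{t\in E_k}S_t\big(u\chi_{\{x\in G:\,t(x)=t\}}\big),\qquad\rho=\sum_k\rho_k,\qquad\tau_l=\sum_{k>l}\rho_k.
\]
Since each $S_t$ is self-adjoint, for every $h\ge0$ we have
\begin{equation}\label{eq:adjoint}
\int h\rho_k\,dy=\int_{G_k}S_{t(x)}h(x)\,u(x)\,dx.
\end{equation}
In particular,
\begin{equation}\label{eq:mass}
\|\rho\|_1=u(G),\qquad\int_F\rho\,dy\ge\lambda\,u(G).
\end{equation}

Let $\mathcal R$ be the family of cubes $R(x)$, $x\in G$, for which $\rho(R(x))\le Lw(R(x))$. This family is finite and satisfies the hypotheses of Lemma~\ref{lem:sparse}. Let $U$ be the function defined there. We claim that
\begin{equation}\label{eq:pointwise}
\rho\le\max_k\rho_k+LU+\sum_l\rho_l\,\chi_{\{\tau_l>LU\}}.
\end{equation}
To see this, fix $y$. The numbers $\tau_l(y)$ decrease as $l$ increases, and the last one is zero. So the indices with $\tau_l(y)\le LU(y)$ are exactly those with $l\ge l_0$, for some $l_0$. Their contribution to $\rho(y)$ is $\rho_{l_0}(y)+\tau_{l_0}(y)$, which is bounded by the first two terms in \eqref{eq:pointwise}. The remaining indices are counted in the last term.

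We now integrate the three terms over $F$.

\smallskip
\emph{The first term.} Partition $F$ into measurable sets $F_k$ such that $\rho_k=\max_l\rho_l$ on $F_k$. By \eqref{eq:adjoint}, \eqref{eq:H} and the bound $M_{E_k}\chi_{F_k}\le1$,
\begin{align*}
\int_F\max_k\rho_k\,dy
&\le\sum_k\int_{G_k}M_{E_k}\chi_{F_k}\,u\,dx\\
&\le\sum_k\Big(\frac\lambda4\,u(G_k)+C_0\,v(F_k)\int_{\lambda/4}^1r^{-q}\,dr\Big)\\
&\le\frac\lambda4\,u(G)+C\lambda^{1-q}\log(e/\lambda)\,v(F).
\end{align*}

\smallskip
\emph{The second term.} By Lemma~\ref{lem:sparse}, \eqref{eq:mass} and the choice $\beta=L^{-5}$,
\[
L\int_FU\,dy\le CL^{-4}w(F)+CL^{-1}u(G).
\]

\smallskip
\emph{The third term.} Let $G'=\{x\in G:R(x)\notin\mathcal R\}$. Then $G'\subset\{N_w\rho>L\}$. Since $u\le w$, \eqref{eq:Nweak} and \eqref{eq:mass} give
\[
u(G')\le CL^{-1}u(G).
\]
Now let $x\in G_l\setminus G'$, and put $s=t(x)$. If $k>l$ and $t\in E_k$, then $k\ge l+2$, and so $s<2^{l+1}\le t/2$. Thus \eqref{eq:cross} applies to every term in the sum that defines $\tau_l$. Together with \eqref{eq:geom} it gives
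\[
S_s\tau_l(x)\le\frac C{s^n}\int_{B(x,2s)}\tau_l\,dy\le C\av\rho{R(x)}.
\]
The sphere of radius $s$ about $x$ lies in $R(x)$, and $R(x)\in\mathcal R$. So $U\ge\av\rho{R(x)}$ on this sphere. By Chebyshev's inequality on the sphere,
\[
S_s\chi_{\{\tau_l>LU\}}(x)\le CL^{-1}.
\]
(If $\av\rho{R(x)}=0$, then $S_s\tau_l(x)=0$ and the left-hand side vanishes.) For $x\in G'$ we bound the left-hand side by $1$. By \eqref{eq:adjoint},
\[
\sum_l\int\rho_l\,\chi_{\{\tau_l>LU\}}\,dy\le CL^{-1}u(G)+u(G')\le CL^{-1}u(G).
\]

\smallskip
We combine these three estimates with \eqref{eq:mass} and \eqref{eq:pointwise}. Since $w\le v$ and $L^{-4}\le1\le\lambda^{1-q}$, we get
\[
\lambda\,u(G)\le\Big(\frac\lambda4+\frac{C_1}L\Big)u(G)+C\lambda^{1-q}\log(e/\lambda)\,v(F),
\]
where $C_1$ does not depend on $C_*$. Choose $C_*=\max(1,4C_1)$. Then the first term on the right is at most $\lambda u(G)/2$. It is finite, so it can be absorbed, and the proposition follows.
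\end{proof}

\subsection*{Thick pairs}

\begin{proposition}\label{prop:thick}
With $C_*$ as above,
\[
u(G_{\mathrm{thick}})\le C\lambda^{-q}\log(e/\lambda)\,v(F).
\]
\end{proposition}

\begin{proof}
Let $\{Q_i\}$ be the maximal dyadic cubes with $\av{\chi_F}{Q_i}>2^{-n-2}\lambda$. They cover $F$ up to a null set, and $\av{\chi_F}{Q_i}\le\lambda/4$. Let $\Omega=\bigcup_i5Q_i$. On $\Omega$ we have $M\chi_F>5^{-n}2^{-n-2}\lambda$, so by \eqref{eq:Mweak},
\begin{equation}\label{eq:Omega}
u(\Omega)\le w(\Omega)\le C\lambda^{-q}v(F).
\end{equation}
Let $m\ge1$ be an integer, to be chosen below, and define
\begin{gather*}
g_i=\big(\chi_F-\av{\chi_F}{Q_i}\big)\chi_{Q_i},\qquad B_k=\sum_{\ell(Q_i)\le2^{k-m}}g_i,\\
F^k=F\cap\bigcup_{2^{k-m}<\ell(Q_i)<2^k}Q_i.
\end{gather*}
If $x\notin\Omega$ and $t\in E_k$, then the sphere of radius $t$ about $x$ does not meet any $Q_i$ with $\ell(Q_i)\ge2^k$. Hence, for almost every $x\notin\Omega$ and all $t\in E_k$,
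\begin{equation}\label{eq:CZ}
S_t\chi_F(x)\le S_t\chi_{F^k}(x)+\frac\lambda4+|S_tB_k(x)|.
\end{equation}
Each point of $F$ belongs to at most $m$ of the sets $F^k$. So \eqref{eq:H} gives
\begin{equation}\label{eq:middle}
u\Big(\bigcup_k\{M_{E_k}\chi_{F^k}>\lambda/4\}\Big)\le C\lambda^{-q}\sum_kv(F^k)\le Cm\lambda^{-q}v(F).
\end{equation}
By \eqref{eq:CZ}, almost every point of $G_{\mathrm{thick}}$ lies in $\Omega$, in the set in \eqref{eq:middle}, or in
\[
Z=\Big\{x:\max_{t\in E_k}|S_tB_k(x)|>\lambda/2\text{ for some $k$ with $(x,k)$ thick}\Big\}.
\]

It remains to estimate $u(Z)$. Let $\{P\}$ be the maximal dyadic cubes such that $|F\cap3P|>\beta|3P|$. They are disjoint and lie in $\{M\chi_F>\beta\}$, so
\begin{equation}\label{eq:P}
\sum_Pw(P)\le C\beta^{-q}w(F).
\end{equation}
If $(x,k)$ is thick, then $Q_k(x)$ is contained in one of these cubes $P$. In particular, they cover $Z$. Moreover, for $t\in E_k$ the sphere of radius $t$ about $x$ lies in $3P$. Any $Q_i$ that occurs in $B_k$ and meets this sphere is smaller than $P$, and so is contained in $3P$. Therefore
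\[
S_tB_k(x)=\sum_{j\le k-m}S_th_j^P(x),\qquad\text{where}\quad h_j^P=\sum_{\substack{Q_i\subset3P\\ \ell(Q_i)=2^j}}g_i.
\]
The function $h_j^P$ has mean zero on every dyadic cube of side length $2^j$. Since the $g_i$ have disjoint supports and $|g_i|\le1$, we also have $\sum_j\|h_j^P\|_2^2\le|3P|$. By Chebyshev's inequality, Lemma~\ref{lem:decay} and Young's inequality for sequences,
\[
|Z\cap P|\le\frac C{\lambda^2}\sum_k\Big(\sum_{j\le k-m}2^{-(k-j)/4}\|h_j^P\|_2\Big)^2\le\frac{C2^{-m/2}}{\lambda^2}\,|P|.
\]
Now \eqref{eq:Ainfty} and \eqref{eq:P} give
\[
u(Z)\le\sum_Pw(Z\cap P)\le C\big(2^{-m/2}\lambda^{-2}\big)^\delta\beta^{-q}\,w(F).
\]
Since $\beta=(\lambda/C_*)^5$, we can choose $m\le C\log(e/\lambda)$ so that $(2^{-m/2}\lambda^{-2})^\delta\le\beta^q$. Then $u(Z)\le Cv(F)$. Together with \eqref{eq:Omega} and \eqref{eq:middle}, this proves the proposition, and with it Theorem~\ref{thm:two}.
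\end{proof}

\section{The characterization and its consequences}\label{sec:one}

\subsection*{Proof of Theorem~\ref{thm:main}}
Assume \eqref{eq:single}. We first show that $w\in A_q$. Let $Q$ be a cube. Since no $E_k$ is empty, there is $t\in E$ with $\diam Q\le t\le4\diam Q$. By \eqref{eq:square},
\[
\av{|f|}Q\chi_Q\le CS_t(S_t|f|).
\]
By \eqref{eq:single}, the operators $S_t$, $t\in E$, are uniformly bounded on $L^q(w)$. Hence so are the averaging operators over cubes, which means that $w\in A_q$. Chebyshev's inequality gives \eqref{eq:H} with $u=v=w$. So, by Theorem~\ref{thm:two}, $M_E$ is bounded on $L^p(w)$ for all $p>q$.

Given $p>p_0$, we can apply this with any $q\in(p_0,p)$; thus (b) implies (a). Clearly (a) implies (b), and (b) implies (c). Finally, (c) implies (b) by Lemma~\ref{lem:interp}, applied to each $M_{E_k}$. \qed

\subsection*{Proof of Theorem~\ref{thm:lac}}
By Theorem~\ref{thm:main}, it is enough to show that for fixed $q>1$, condition \eqref{eq:factor} is equivalent to the uniform boundedness of the operators $T=S_{2^k}$ on $L^q(w)$. This is the Schur test and its converse. For the converse we follow Coifman, Jones and Rubio de Francia~\cite{CJR}.

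Suppose that $w=ab^{1-q}$, with $Ta\le Ca$ and $Tb\le Cb$. For $f\ge0$, H\"older's inequality gives $(Tf)^q\le(Tb)^{q-1}T(f^qb^{1-q})$. Hence
\[
\int(Tf)^qw\,dx\le C^{q-1}\int T(f^qb^{1-q})\,a\,dx\le C^q\int f^qw\,dx.
\]

Conversely, suppose that $T$ has norm at most $N$ on $L^q(w)$. By duality it has norm at most $N$ on $L^{q'}(w^{1-q'})$. For $h\ge0$ define
\[
Vh=\big(w^{1/q}\,T(h^{q'}w^{-1/q})\big)^{1/q'}+\big(w^{-1/q}\,T(h^qw^{1/q})\big)^{1/q}.
\]
This operator is monotone and sublinear, and its norm on $L^{qq'}(\R^n)$ is at most $K=N^{1/q'}+N^{1/q}$. Take a strictly positive $h_0\in L^{qq'}$, and let
\[
h=\sum_{j=0}^\infty(2K)^{-j}V^jh_0.
\]
Then $0<h<\infty$ and $Vh\le2Kh$ almost everywhere. So the functions $a=h^qw^{1/q}$ and $b=h^{q'}w^{-1/q}$ satisfy
\[
Ta\le(2K)^qa,\qquad Tb\le(2K)^{q'}b,\qquad ab^{1-q}=w.
\]
The constants depend only on $N$ and $q$, as required. \qed

\subsection*{Proof of Corollary~\ref{cor:A1}}
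In case (a), for $f\ge0$ we have
\[
\int(S_{2^k}f)\,w\,dx=\int f\,S_{2^k}w\,dx\le C\int fw\,dx.
\]
So \eqref{eq:single} holds with $q=1$. In case (b), $w\in A_q$ by the proof of Theorem~\ref{thm:main}, so $w^{1-q'}$ is a weight. By duality the operators $S_{2^k}$ are uniformly bounded on $L^{q'}(w^{1-q'})$. In both cases the conclusion follows from Theorem~\ref{thm:main}. \qed

\subsection*{Proof of Corollary~\ref{cor:FS}}
By monotone convergence we may assume that $u$ is bounded, has compact support, and is not zero almost everywhere. Let $w=(Mu^s)^{1/s}$ and $v=\Ml u+w$. By the theorem of Coifman and Rochberg~\cite{CR}, $w\in A_1$, with a constant that depends only on $n$ and $s$. We have $u\le w\le v$ almost everywhere, and
\[
u(\{S_{2^k}\chi_F>\lambda\})\le\frac1\lambda\int_FS_{2^k}u\,dx\le\frac{v(F)}\lambda.
\]
So Theorem~\ref{thm:two} applies with $q=1$ and $C_0=1$. \qed

\section{A weight with no admissible higher power}\label{sec:example}

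\begin{proposition}
Let $n\ge3$ and let $w$ be the weight \eqref{eq:example}. Then $\Ml w\le Cw$ almost everywhere, and so $\Ml$ is bounded on $L^p(w)$ for all $p>1$. If $s>1$, then $w^s$ is either not locally integrable, or else $S_1$ is unbounded on $L^p(w^s)$ for every $p<\infty$.
\end{proposition}

\begin{proof}
Write $d(r)=\dist(r,\{2^k:k\in\Z\})$. Then $d(r)\le r$, $d(2r)=2d(r)$, and
\begin{equation}\label{eq:d}
\int_{2^j}^{2^{j+1}}d(r)^{-\gamma}\,dr=C_\gamma2^{j(1-\gamma)}.
\end{equation}
In particular, $w$ is locally integrable. Since $w(2x)=2^{1-n-\gamma}w(x)$, the first assertion will follow if we show that $S_1w\le Cw$. Let $|x|=a>0$. By \eqref{eq:radial}, with radii $a$ and $1$,
\[
S_1w(x)=\frac{c_n}a\int_{|a-1|}^{a+1}(1-c^2)^{\frac{n-3}2}\,r^{2-n}d(r)^{-\gamma}\,dr,
\qquad 1+c=\frac{r^2-(a-1)^2}{2a}.
\]

If $a\le1/2$, then
\[
S_1w(x)\le\frac Ca\int_{1-a}^{1+a}d(r)^{-\gamma}\,dr\le Ca^{-\gamma}\le Cw(x).
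\]
If $1/2\le a\le2$, then $1-c^2\le2r^2$. By \eqref{eq:d} and the inequality $d(a)\le|a-1|$,
\[
S_1w(x)\le C\int_{|a-1|}^3r^{-1}d(r)^{-\gamma}\,dr\le C|a-1|^{-\gamma}\le Cw(x).
\]
If $a\ge2$, then
\[
S_1w(x)\le Ca^{1-n}\int_{a-1}^{a+1}d(r)^{-\gamma}\,dr.
\]
When $d(a)\ge2$, we have $d(r)\ge d(a)/2$ in the integral. When $d(a)\le2$, the integral is bounded by a constant. In both cases $S_1w(x)\le Cw(x)$. This proves the first assertion, and Corollary~\ref{cor:A1} gives the boundedness of $\Ml$.

Now let $s>1$, and suppose that $w^s$ is locally integrable, so that $s\gamma<1$. For small $\varepsilon>0$ let $F=\{y:\big||y|-1\big|<\varepsilon\}$. Then $S_1\chi_F=1$ on $B(0,\varepsilon)$, while
\[
w^s(F)\le C\varepsilon^{1-s\gamma},\qquad w^s(B(0,\varepsilon))\ge C^{-1}\varepsilon^{n-s(n-1+\gamma)}.
\]
Hence $\|S_1\|_{L^p(w^s)\to L^p(w^s)}^p\ge C^{-1}\varepsilon^{-(n-1)(s-1)}$, which tends to infinity as $\varepsilon\to0$.
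\end{proof}

\end{document}
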